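# A short proof of the collapse expansion for rotating attractive condensates in anisotropic harmonic traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Guo obtained a three-term expansion, near collapse, for ground states of an attractive Bose–Einstein condensate in a rotating anisotropic harmonic trap. He deduced that they have no vortices in a large disc. We give a short proof of both results from classical facts about the cubic ground state. The proof improves the remainder from $o(\varepsilon^6)$ to $O(\varepsilon^8)$, shows that the maximum point is exactly the origin, and yields uniqueness of the minimizer. It also corrects the printed value of one coefficient and determines its sign.

## 1. The result

Fix $0<\Lambda<1$ and $0<\Omega<2\Lambda$. On $\mathbb R^2$ put
$$V=x_1^2+\Lambda^2x_2^2,\qquad x^\perp=(-x_2,x_1),\qquad \partial_\perp=x^\perp\cdot\nabla,\qquad A=\tfrac\Omega2x^\perp .$$
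Then $V_\Omega=V-|A|^2$ is a positive definite quadratic form. We write $\|\cdot\|$ for the $L^2$ norm and $\langle f,g\rangle=\operatorname{Re}\int\bar fg$. Let $\Sigma=\{u\in H^1(\mathbb R^2,\mathbb C):|x|u\in L^2\}$. A *minimizer* means a minimizer of the Gross–Pitaevskii energy
$$F_a(u)=\int\Big(|(\nabla-iA)u|^2+V_\Omega|u|^2-\frac a2|u|^4\Big),\qquad u\in\Sigma,\quad\|u\|=1 .$$

Let $w$ be the positive radial $H^1$ solution of $-\Delta w+w=w^3$. For $0<a<a^*:=\|w\|^2$ set
$$m=\int Vw^2,\qquad \varepsilon=\Big(\frac{a^*-a}{m}\Big)^{1/4},\qquad Z=w+x\cdot\nabla w .$$
Our $m$ is $\lambda_0^4$ in [G]. Let $L_+=-\Delta+1-3w^2$ and $L_-=-\Delta+1-w^2$. As in [G], let $\varphi_1,\varphi_2,\varphi_I$ be the bounded solutions of
$$L_+\varphi_1=-\frac m{a^*}w^3-Vw,\qquad L_+\varphi_2=-(1-\Lambda^2)x_1^2w,\qquad L_-\varphi_I=-\partial_\perp\varphi_2,\tag{1}$$
normalized by $\nabla\varphi_1(0)=\nabla\varphi_2(0)=0$ and $\int w\varphi_I=0$. Finally, put
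$$B=\int(3w^2-1)\varphi_1^2-4\int Vw\varphi_1 .$$

**Theorem.** *For $a<a^*$ close enough to $a^*$, every minimizer $u_a$ has the following properties.*

1. *It is even, and $|u_a|$ has a unique global maximum point, namely $x_a=0$.*

2. *For a suitable constant phase $\theta_a$,*
$$e^{i\theta_a}\sqrt{a^*}\,\varepsilon\,u_a(\varepsilon x)=w+\varepsilon^4(\varphi_1+C_\Lambda Z)+i\Omega\varepsilon^6\varphi_I+O(\varepsilon^8)\quad\text{in }L^\infty\cap H^1.\tag{2}$$
*The constant $C_\Lambda$ is independent of $\Omega$, and*
$$C_\Lambda=-\frac{B-\|\nabla\varphi_1\|^2}{4m}\le-\frac{3m}{2a^*}<0 .\tag{3}$$

3. *It has no zero in $\{|x|\le c\,(a^*-a)^{-1/12}\}$, where $c>0$ is independent of $a$.*

4. *It is the only minimizer, up to a constant phase.*

### Previous results

Convergence of rescaled minimizers to $w$ is due to Guo–Seiringer [GS] without rotation, and to Lewin–Nam–Rougerie [LNR] and Guo–Luo–Yang [GLY] with rotation. Guo–Lin–Wei [GLW] obtained refined profiles without rotation. Part 4 is due to Guo–Luo–Peng [GLP], who treat more general traps.

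Guo's main theorem [G, Theorem 1.1] is the expansion (2) with remainder $o(\varepsilon^6)$, taken after a magnetic translation to the maximum point $x_a$, together with $|x_a|=o(\varepsilon^5)$. He conjectures there that $x_a=0$, in which case the translation is trivial. Part 3 is [G, Theorem 1.2]. I know of no other proof of these two theorems.

### A correction

The arXiv text of [G] states $C_\Lambda=B/(2m)$. Lemma 1 below shows that this number is positive, so the printed value must be replaced by (3). The discrepancy comes from two slips.

- The factor $-\frac12$ in the profile $\psi_2=-\frac12Z$ of [G] is dropped in the final statement.
- The appendix of [G] uses $\int(x\cdot\nabla\psi)\Delta\psi=-\|\nabla\psi\|^2$, whereas this integral is zero in the plane.

With these two changes, the computation in [G] also gives the value in (3). The assertion $C_\Lambda\ne0$ is correct, and we prove it.

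### What is new

The proof in [G] starts from the uniform blow-up and decay estimates of [GLY]. It bootstraps a coupled system for the real and imaginary parts in two small parameters, constructs five real correctors, and locates $x_a$ through solvability conditions. We replace this by three steps.

- Every minimizer has centre of mass exactly zero. This removes the translation modes, so no concentration point has to be tracked.
- After rescaling by the Lagrange multiplier, the equation has one small parameter. A single stability estimate (Lemma 4) gives the expansion, evenness and uniqueness.
- One exact identity relates that parameter to $a$. No second-order corrector is needed.

No result of [G], [GLY], [GLP] or [GLW] is used.

Several of the ideas have precedents. The decoupling of the centre of mass in harmonic traps is known as Kohn's theorem; see [PKC, ZB] for rotating condensates. Using the multiplier as the parameter is common for normalized solutions [LPWY, PPVV]. Local uniqueness and symmetry are derived from nondegeneracy in [BNV] for weak constant magnetic fields. Lemma 3 follows the energy argument of [GS, LNR], and the barrier for part 3 is Guo's.

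## 2. Classical tools

We use standard elliptic regularity, the compact embedding $\Sigma\subset L^p$ for $2\le p<\infty$, and the following facts.

**(A)** [GNN, Kw, W1] The function $w$ is a Schwartz function, strictly decreasing in $|x|$, and $w\asymp(1+|x|)^{-1/2}e^{-|x|}$. Also $\|\nabla w\|^2=\frac12\int w^4=a^*$.

**(B)** [W1, Kw; see F] For $f\in H^1(\mathbb R^2,\mathbb C)$,
$$\frac{a^*}2\int|f|^4\le\|\nabla f\|^2\|f\|^2 .$$
Equality holds exactly for $f=\gamma\,w(\beta(\cdot-y))$ with $\gamma\in\mathbb C$, $\beta>0$ and $y\in\mathbb R^2$.

**(C)** [W2, Kw; see F] In $L^2$, $\ker L_+=\operatorname{span}\{\partial_1w,\partial_2w\}$ and $\ker L_-=\operatorname{span}\{w\}$.

**(D)** [LL, Ka] Let $\mathcal A$ be a smooth real vector field and $f\in H^1_{\rm loc}$. The diamagnetic inequality states that $|\nabla|f||\le|(\nabla-i\mathcal A)f|$. If $(\nabla-i\mathcal A)^2f\in L^2_{\rm loc}$, Kato's inequality states that
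$$\Delta|f|\ge\operatorname{Re}\big(\overline{\operatorname{sgn}f}\,(\nabla-i\mathcal A)^2f\big)\quad\text{in distributions.}$$

By (B) and (D), $F_a(u)\ge(1-a/a^*)\|(\nabla-iA)u\|^2+\int V_\Omega|u|^2$ when $\|u\|=1$. So minimizers exist for $a<a^*$ by the direct method.

By (A), $w(0)^2\ge\int w^4/\int w^2=2$. Hence $\operatorname{Hess}w(0)=\frac12(w(0)-w(0)^3)\,\mathrm{Id}$ is negative definite.

## 3. The profiles

By (C) and the Fredholm alternative, the equations (1) have even $H^2$ solutions with the stated normalizations. Indeed, $\ker L_+$ consists of odd functions, and $\int w\,\partial_\perp\varphi_2=0$.

If $f$ is bounded and $L_\pm f$ is Schwartz, then $f$ is Schwartz. This follows by moving the term containing $w^2f$ to the right side and bootstrapping with $(1-\Delta)^{-1}$. Together with (C) and the invertibility of $\operatorname{Hess}w(0)$, it shows that $\varphi_1,\varphi_2,\varphi_I$ are unique, even and Schwartz.

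Put
$$\kappa=\frac m{2a^*},\qquad\rho=\varphi_1-\kappa w,\qquad K=-\int Vw\rho .$$
We have $L_+w=-2w^3$. Differentiating the equation for $\beta w(\beta x)$ at $\beta=1$ gives $L_+Z=-2w$. Moreover,
$$L_+\rho=-Vw,\qquad L_-\varphi_I=-\partial_\perp\rho .\tag{4}$$
For the second equation, note that $L_+(\rho-\varphi_2)=-\Lambda^2|x|^2w$ is radial. Thus $\partial_\perp(\rho-\varphi_2)$ is an even element of $\ker L_+$, and so vanishes.

**Lemma 1.** *We have $\int VwZ=-m$ and $K\ge2m^2/a^*$. Furthermore,*
$$\int\big(VZ\rho+\rho^2-3wZ\rho^2\big)=3K=B-\|\nabla\varphi_1\|^2 .\tag{5}$$

*Proof.* The operator $S=1+x\cdot\nabla$ is antisymmetric, $Sw=Z$, and $S(Vw)=VZ+2Vw$. Hence $\int VwZ=-\langle S(Vw),w\rangle=-\int VwZ-2m$, which is the first claim.

It follows that $-2\int w\rho=\langle Z,L_+\rho\rangle=m$, so $\int w\varphi_1=0$. Apply (B) to $w+\tau\varphi_1$ and expand at $\tau=0$. The terms of order $0$ and $1$ cancel, and the term of order $2$ gives $\langle\varphi_1,L_+\varphi_1\rangle\ge0$, as in [W2]. By (4),
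$$0\le\langle\varphi_1,L_+\varphi_1\rangle=K-2\kappa m-4\kappa^2a^*=K-\frac{2m^2}{a^*}.$$
This proves the lower bound on $K$. It also gives
$$B-\|\nabla\varphi_1\|^2=-\langle\varphi_1,L_+\varphi_1\rangle-4(\kappa m-K)=3K .$$

Finally, $L_+S-SL_+=2L_+-2+6wZ$. Apply this identity to $\rho$ and pair with $\rho$. The left side gives
$$-2\langle\rho,SL_+\rho\rangle=2\langle\rho,S(Vw)\rangle=2\int VZ\rho-4K .$$
The right side gives $2K-2\int\rho^2+6\int wZ\rho^2$. Equating the two proves (5). ∎

## 4. Centring and rescaling

**Lemma 2.** *Every minimizer $u$ satisfies $\int x|u|^2=0$.*

*Proof.* Let $X=\int x|u|^2$ and $\tilde u(x)=e^{-iA(X)\cdot x}u(x+X)$. This magnetic translation preserves $\|u\|$, $\int|u|^4$ and $\|(\nabla-iA)u\|$. Since $V_\Omega$ is a quadratic form,
$$0\le F_a(\tilde u)-F_a(u)=\int\big(V_\Omega(x-X)-V_\Omega(x)\big)|u|^2=-V_\Omega(X).$$
Hence $X=0$. ∎

From now on we work along an arbitrary sequence $a\nearrow a^*$, with arbitrary minimizers $u=u_a$, and discard finitely many terms when needed. This suffices: if an estimate in the theorem were not uniform, it would fail for every constant along some such sequence.

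The Euler–Lagrange equation is
$$-\Delta u+i\Omega\partial_\perp u+Vu-a|u|^2u=\mu u,\qquad\mu=F_a(u)-\frac a2\int|u|^4 .$$

**Lemma 3.** *We have $\mu\to-\infty$. Put*
$$t=-1/\mu,\qquad U(x)=e^{i\theta_a}\sqrt{at}\;u(\sqrt t\,x),$$
*with $\theta_a$ chosen so that $\int wU\ge0$. Then $U\rightharpoonup w$ weakly in $\Sigma$.*

*Proof.* Let $v(x)=\sqrt{a^*}\,\varepsilon u(\varepsilon x)$, so that $\|v\|^2=a^*$. Since $a=a^*-m\varepsilon^4$,
$$a^*\varepsilon^2F_a(u)=\Big[\|(\nabla-i\varepsilon^2A)v\|^2-\frac12\int|v|^4\Big]+\varepsilon^4\int\big(V_\Omega|v|^2+\kappa|v|^4\big)\le2m\varepsilon^4 .$$
The upper bound is the value obtained with $w$ in place of $v$. The bracket is nonnegative by (B) and (D). Therefore $\int V_\Omega|v|^2$ and $\int|v|^4$ are bounded, the bracket tends to zero, and $v$ is bounded in $\Sigma$.

Along a subsequence, $v\to v_0$ weakly in $\Sigma$ and strongly in $L^2\cap L^4$. Using Lemma 2, we get
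$$\|v_0\|^2=a^*,\qquad\|\nabla v_0\|^2\le\frac12\int|v_0|^4,\qquad\int x|v_0|^2=0 .$$
By (B), $v_0=\beta w(\beta\,\cdot)$ up to a phase, for some $\beta>0$. Hence
$$\varepsilon^2\mu\to-\frac1{2a^*}\int|v_0|^4=-\beta^2 .$$
Thus $\mu\to-\infty$ and $\sqrt t/\varepsilon\to1/\beta$. With our choice of phase, this gives $U\rightharpoonup w$. The conclusions do not depend on the subsequence, so they hold for the whole sequence. ∎

Define
$$H_t=-\Delta+1+it\Omega\partial_\perp+t^2V=-(\nabla-itA)^2+1+t^2V_\Omega,\qquad G_t(f)=H_tf-|f|^2f .$$
Call $f\in\Sigma$ *centred* if $\int x|f|^2=0$ and $\operatorname{Im}\int wf=0$. So far we have shown that
$$G_t(U)=0,\qquad\|U\|^2=a,\qquad U\text{ is centred},\qquad t\to0^+,\qquad U\rightharpoonup w\text{ in }\Sigma .\tag{6}$$

## 5. The stability estimate

Since $V_\Omega$ is positive definite, the quadratic form $Q_t$ of $H_t$ satisfies
$$\|f\|_{H^1}^2+t^2\|xf\|^2\le C\,Q_t(f),\qquad f\in\Sigma,\tag{7}$$
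with $C$ independent of $t$.

Suppose that $f\in\Sigma$ and $H_tf\in L^2$. Kato's inequality gives $(1-\Delta)|f|\le|H_tf|$. The weak maximum principle, the embedding $H^2\subset L^\infty$ and (7) then yield
$$|f|\le(1-\Delta)^{-1}|H_tf|,\qquad\|f\|_\infty+\|f\|_{H^1}\le C\|H_tf\| .\tag{8}$$

**Lemma 4.** *Let $t_n\to0^+$. Let $U_n$ and $W_n$ be centred and converge weakly to $w$ in $\Sigma$. Suppose that $G_{t_n}(U_n)=0$ and $G_{t_n}(W_n)\in L^2$. Then, for some $C$ and all large $n$,*
$$\|U_n-W_n\|_{L^\infty\cap H^1}\le C\,\|G_{t_n}(W_n)\| .$$

*Proof.* Put $d_n=\|H_{t_n}(U_n-W_n)\|$, which is finite because $\Sigma\subset L^6$. By (8), it suffices to show that $d_n\le C\|G_{t_n}(W_n)\|$ for large $n$. If this fails, then along a subsequence $d_n>0$ and $\|G_{t_n}(W_n)\|=o(d_n)$.

The functions $f_n=(U_n-W_n)/d_n$ satisfy $\|H_{t_n}f_n\|=1$ and
$$H_{t_n}f_n=(|U_n|^2+|W_n|^2)f_n+U_nW_n\bar f_n+o(1)\quad\text{in }L^2 .$$
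By (8), they are bounded in $L^\infty\cap H^1$. Passing to a subsequence, we may assume that $f_n\to f$ weakly in $H^1$ and almost everywhere. Since $U_n,W_n\to w$ in $L^4$, dominated convergence gives
$$H_{t_n}f_n\to g:=w^2(2f+\bar f)\quad\text{in }L^2 .$$
In particular $\|g\|=1$, so $f\ne0$. Also, the majorants $(1-\Delta)^{-1}|H_{t_n}f_n|$ of $|f_n|$ converge in $L^2$. Hence $f_n\to f$ in $L^2$ by generalized dominated convergence.

Passing to the limit in distributions gives $(1-\Delta)f=g$. This says that $L_+\operatorname{Re}f=0$ and $L_-\operatorname{Im}f=0$. By (C), $f=b\cdot\nabla w+i\gamma w$ with $b\in\mathbb R^2$ and $\gamma\in\mathbb R$.

We now use that $U_n$ and $W_n$ are centred. Since $x(U_n+W_n)\rightharpoonup2xw$ in $L^2$,
$$0=\frac1{d_n}\int x\big(|U_n|^2-|W_n|^2\big)=\operatorname{Re}\int x\,\overline{(U_n+W_n)}\,f_n\longrightarrow2\int xw\,(b\cdot\nabla w)=-a^*b .$$
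Likewise $0=\operatorname{Im}\int wf_n\to a^*\gamma$. Thus $f=0$, a contradiction. ∎

## 6. Proof of the theorem

### Expansion in $t$

Let $W=w+t^2\rho+i\Omega t^3\varphi_I$. It is centred, because it is even and $\int w\varphi_I=0$. The function $G_t(W)$ is a polynomial in $t$ with Schwartz coefficients. The coefficients of $1,t,t^2,t^3$ are
$$-\Delta w+w-w^3,\qquad i\Omega\partial_\perp w,\qquad L_+\rho+Vw,\qquad i\Omega(L_-\varphi_I+\partial_\perp\rho).$$
All four vanish, by the definition of $w$ and by (4). Lemma 4 therefore gives
$$h:=U-w=t^2\rho+i\Omega t^3\varphi_I+O(t^4)\quad\text{in }L^\infty\cap H^1 .\tag{9}$$

### Part 1: symmetry and the maximum point

The function $U(-x)$ also satisfies (6), with the same $t$. Lemma 4 gives $U(-x)=U(x)$.

By (9) and interior elliptic estimates, $|U|^2\to w^2$ uniformly and in $C^2_{\rm loc}$. Since $\operatorname{Hess}w(0)$ is negative definite, $|U|^2$ is eventually strictly concave on a fixed small disc about $0$. By uniform convergence, all its global maximum points lie in that disc. As $|U|^2$ is even, the only one is $0$.

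### Part 2: expansion in $\varepsilon$

The equation $G_t(U)=0$ can be written
$$H_th=w^2(2h+\bar h)+N(h)-t^2Vw,\qquad N(h)=w(2|h|^2+h^2)+|h|^2h .\tag{10}$$
Pair it with $Z$. The rotation term drops out because $Z$ is radial. Using $L_+Z=-2w$ and $\int VwZ=-m$, we obtain
$$-2\langle w,h\rangle+t^2\langle VZ,h\rangle=\langle Z,N(h)\rangle+mt^2 .$$
Since $a=\|U\|^2=a^*+2\langle w,h\rangle+\|h\|^2$, we have the exact identity
$$a^*-a=mt^2-R(t,h),\qquad R(t,h)=t^2\langle VZ,h\rangle+\|h\|^2-\langle Z,N(h)\rangle .\tag{11}$$

By (9), $\operatorname{Re}h=t^2\rho+O(t^4)$ and $\operatorname{Im}h=O(t^3)$. The imaginary part enters $R$ only through its square. Thus (5) gives $R=3Kt^4+O(t^6)$, and so
$$\varepsilon^4=t^2-\frac{3K}mt^4+O(t^6).$$
It follows that
$$t=\varepsilon^2\big(1+O(\varepsilon^4)\big),\qquad s:=\frac\varepsilon{\sqrt t}=1-\frac{3K}{4m}\varepsilon^4+O(\varepsilon^8).$$

The left side of (2) equals $\sqrt{a^*/a}\;s\,U(sx)$, and $\sqrt{a^*/a}=1+\kappa\varepsilon^4+O(\varepsilon^8)$. For a Schwartz function $f$,
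$$sf(sx)=f+(s-1)(f+x\cdot\nabla f)+O(|s-1|^2)\quad\text{in }L^\infty\cap H^1 .$$
Apply this to $w$, $\rho$ and $\varphi_I$. The remainder in (9) stays $O(\varepsilon^8)$ under the dilation. The left side of (2) is therefore
$$w+\varepsilon^4\Big(\rho+\kappa w-\frac{3K}{4m}Z\Big)+i\Omega\varepsilon^6\varphi_I+O(\varepsilon^8).$$
This is (2) with $C_\Lambda=-3K/(4m)$, which does not depend on $\Omega$. Lemma 1 gives (3).

### Part 3: absence of vortices

Write $r=|x|$. By (9), $\|h\|_\infty\le Ct^2$. Kato's inequality applied to (10) gives
$$(1-\Delta)|h|\le Ct^2(1+r^2)w+C_0t^4|h| .$$
Put $k=(1-C_0t^4)^{1/2}$, which lies in $[\frac34,1]$ for small $t$. On $\{r>2\}$, (A) gives
$$(k^2-\Delta)|h|\le Ct^2r^{3/2}e^{-r},$$
while
$$(k^2-\Delta)\big(r^{5/2}e^{-kr}\big)=\Big(6k-\frac{25}{4r}\Big)r^{3/2}e^{-kr}\ge r^{3/2}e^{-r}.$$
The weak maximum principle in $H^1(\{r>2\})$ yields $|h|\le Ct^2r^{5/2}e^{-kr}$ there. With the lower bound on $w$ in (A), we get
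$$\frac{|U-w|}{w}\le Ct^2(1+r)^3e^{C_0t^4r}\quad\text{on }\mathbb R^2 .$$
For a small constant $c_1>0$, the right side is less than $1$ whenever $r\le c_1t^{-2/3}$. Hence $u$ has no zero in $\{|x|\le c_1t^{-1/6}\}$. Since $t\asymp(a^*-a)^{1/2}$, part 3 follows.

### Part 4: uniqueness

Test $G_t(U)=0$ with $\chi^2U$, where $\chi=\min(|x|,M)$. This gives
$$Q_t(\chi U)=\int\big(\chi^2|U|^4+|\nabla\chi|^2|U|^2\big)\le\|U\|_\infty^2\|xU\|^2+a\le C .$$
Using (7) and letting $M\to\infty$, we obtain $\|\partial_\perp U\|+t\|VU\|\le C$.

Let $(t,U)$ and $(\tilde t,\tilde U)$ come from two minimizers with the same $a$, labelled so that $t\le\tilde t$. Put $\tilde h=\tilde U-w$. Then
$$G_t(\tilde U)=(t-\tilde t)\big(i\Omega\partial_\perp\tilde U+(t+\tilde t)V\tilde U\big).$$
By Lemma 4 and the bound just proved, $\|h-\tilde h\|_{H^1}\le C(\tilde t-t)$.

Both $h$ and $\tilde h$ are $O(\tilde t^{\,2})$ in $H^1$. Subtracting the two identities (11) therefore gives
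$$m\tilde t\,(\tilde t-t)\le m(\tilde t^{\,2}-t^2)=R(\tilde t,\tilde h)-R(t,h)\le C\tilde t^{\,2}(\tilde t-t).$$
For small $\tilde t$ this forces $t=\tilde t$, and then $U=\tilde U$. The theorem is proved. ∎

**Remark.** The term in (2) that contains $\Omega$ does not vanish. Indeed, $L_+\partial_\perp\rho=-w\,\partial_\perp V\not\equiv0$ because $\Lambda\ne1$, so $\varphi_I\not\equiv0$ by (4).
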